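\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Master}{\operatorname{Master}}
\newcommand{\Variance}{\operatorname{Variance}}
\newcommand{\runin}[1]{\medskip\noindent\textit{#1}}

\title{A short proof of the critical population and error threshold\\
for the Wright--Fisher model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $m$ chromosomes of length $\ell$, written with $\kappa$ letters,
which evolve under the Wright--Fisher dynamics on the sharp peak landscape,
with mutation probability $q$ at each locus. Cerf proved that, when
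\[
\ell,m\to+\infty,\qquad \ell q\to a\in\,]0,+\infty[,\qquad
m/\ell\to\alpha\in[0,+\infty],
\]
a quasispecies is present at equilibrium if $\alpha\psi(a)>\ln\kappa$ and
absent if $\alpha\psi(a)<\ln\kappa$, where $\psi(a)$ is the value of a
variational problem. We give a short and self-contained proof of this
theorem. It consists in estimating in two ways the equilibrium probability
that the master sequence is lost in one generation. The main tool is the
invariance of the equilibrium measure, applied to three explicit test
functions.
\end{abstract}

\section{Introduction}

The error threshold was discovered by Eigen \cite{Eigen} in 1971, in a
deterministic model of replicating macromolecules. One sequence, the master
sequence, reproduces faster than the others. When copying is accurate
enough, it keeps a positive concentration and forms, with its close mutants,
a quasispecies. Past a critical mutation rate, its concentration collapses.
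A finite population can also lose the master sequence by chance, and it must
then find it again by a blind search. Finite populations were examined by
Nowak and Schuster \cite{NS}, among others. Cerf located the transition
rigorously, first for the Moran model \cite{CM} and then for the
Wright--Fisher model \cite{CW}. He showed that a quasispecies requires both
a small mutation rate and a population size at least of the order of the
chromosome length. Our purpose is to give a simpler proof of the main
theorem of \cite{CW}.

The proof in \cite{CW} compares the persistence time of the master sequence,
of order $e^{m\psi(a)}$, with its discovery time, of order $\kappa^\ell$.
The process is lumped twice, then bounded from both sides through a monotone
coupling, and a renewal formula expresses the equilibrium in terms of the
two times. The persistence time is obtained from an analysis of excursions
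in the manner of Freidlin and Wentzell \cite{FW}. The discovery time is
obtained from ancestral lines, the FKG inequality and estimates imported
from \cite{CM}. Dalmau found the distribution of the whole quasispecies
\cite{D1} and extended the result to class-dependent landscapes \cite{D2}.
In \cite{D2}, uniform estimates replace the coupling, but the
Freidlin--Wentzell analysis remains, and the neutral phase relies on
\cite{CW}. The Wright--Fisher threshold is also the subject of Part~IV of
the monograph of Cerf and Dalmau \cite{CD}. We have not had the full text of
that part at hand, so our comparisons refer to \cite{CW,D2}.

We keep the picture of a competition between loss and discovery, but we
estimate no random time. We work with the original chain at equilibrium and
with a single number, the probability $J$ that the master sequence is
present in one generation and absent from the next. No lumping, coupling,
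correlation inequality, renewal formula or excursion is needed. Two
observations make this possible. In the neutral phase, a product test
function and the inequality between the arithmetic and geometric means
reduce the population to a single chromosome. In the presence of the master
sequence, a geometric mean of two exponential functions satisfies a drift
inequality which gives the sharp exponent $\psi(a)$, and which remains valid
down to a single copy of the master sequence. The growth from a single copy
is one of the most technical steps in \cite{CW,D2}.

Several ingredients are borrowed. The cost function comes from \cite{CW},
and so does the classical argument of following a nearly optimal path. The
idea of treating the number of master sequences as an approximately
Markovian process, with uniform estimates, is found in \cite{D2}. The
function $g$ of Section~\ref{neutral} is given by the classical series for
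the mean hitting times of a Markov chain, which Berger and Cerf \cite{BC}
applied to the mutation dynamics. Bounding stationary expectations with test
functions is a standard method, see \cite{GZ}. The use of exponentials of
subsolutions, and of their minima, is familiar in rare event simulation
\cite{DW}. Related results on the mass near a repelling absorbing state
appear in \cite{KLZ,FS}. We do not rely on any result of these papers.

Sections~\ref{model} and~\ref{results} contain the model and the theorem.
Section~\ref{onegen} collects elementary facts about one generation. We
estimate $J$ from the side of the quasispecies in Section~\ref{persist} and
from the neutral side in Section~\ref{neutral}. The two estimates are
compared in Section~\ref{synth}.

\section{The Wright--Fisher model}\label{model}

We fix an alphabet $\cA$ with $\kappa\geq2$ letters. A chromosome is a word
$u\in\cA^\ell$, and a population is a vector
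$x=(x(1),\dots,x(m))\in(\cA^\ell)^m$.

\runin{Replication.}
One chromosome $w^*$, the master sequence, has fitness $A(w^*)=\sigma$,
where $\sigma>1$ is fixed. Every other chromosome $u$ has fitness $A(u)=1$.
This is the sharp peak landscape.

\runin{Mutation.}
Let $q\in\,]0,1-1/\kappa[$. When a chromosome is copied, each letter is
changed with probability $q$, independently of the others, into one of the
$\kappa-1$ other letters, chosen uniformly. If $u$ and $v$ differ at $d$
loci, then a copy of $u$ is equal to $v$ with probability
\[
M(u,v)=\Big(\frac q{\kappa-1}\Big)^{d}(1-q)^{\ell-d}.
\]

\runin{Transition matrix.}
Each member of the new generation, independently of the others, picks a
parent with probability proportional to the fitness and receives a mutated
copy of it. This defines a Markov chain $(X_n)_{n\geq0}$ with transition
matrix
\[
Q(x,x')=\prod_{j=1}^m
\frac{\sum_{i=1}^mA(x(i))\,M(x(i),x'(j))}{\sum_{i=1}^mA(x(i))}.
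\]
All the entries of $Q$ are positive. Hence the chain has a unique invariant
probability measure $\mu$, and the law of $X_n$ converges to $\mu$.

\section{Main result}\label{results}

\runin{Density of the master sequence.}
Let $N(x)$ be the number of indices $i$ such that $x(i)=w^*$, and let
$r(x)=N(x)/m$. We write $\Master(\sigma,\ell,m,q)$ and
$\Variance(\sigma,\ell,m,q)$ for the limits, as $n\to\infty$, of the mean
and of the variance of $r(X_n)$. They are the mean and the variance of $r$
under $\mu$.

\runin{The critical curve.}
For $p,t\in[0,1]$, we set
\[
I(p,t)=t\ln\frac tp+(1-t)\ln\frac{1-t}{1-p},\qquad
f(t)=\frac{\sigma t}{(\sigma-1)t+1}.
\]
As usual, $0\ln(0/p)=0$, $t\ln(t/0)=+\infty$ for $t>0$, and
$I(p,t)=+\infty$ for $t>1$. When $\gamma=0$, the product
$\gamma I(p,t/\gamma)$ is $0$ if $t=0$ and $+\infty$ otherwise. For $a>0$,
let
\[
\rho^*(a)=\max\Big(\frac{\sigma e^{-a}-1}{\sigma-1},\,0\Big),\qquad
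\psi(a)=\inf\,\sum_{k=0}^{l-1}\bigg(I\big(f(\rho_k),\gamma_k\big)
+\gamma_k\,I\Big(e^{-a},\frac{\rho_{k+1}}{\gamma_k}\Big)\bigg),
\]
where the infimum runs over $l\geq1$ and over the numbers
$\rho_k,\gamma_k\in[0,1]$ with $\rho_0=\rho^*(a)$ and $\rho_l=0$.

\begin{theorem}[Cerf \cite{CW}]\label{main}
Let $\ell\to+\infty$, $m\to+\infty$ and $q\to0$, with
\[
\ell q\to a\in\,]0,+\infty[,\qquad \frac m\ell\to\alpha\in[0,+\infty].
\]
\begin{itemize}
\item If $\alpha\psi(a)<\ln\kappa$, then $\Master(\sigma,\ell,m,q)\to0$.
\item If $\alpha\psi(a)>\ln\kappa$, then
$\Master(\sigma,\ell,m,q)\to\rho^*(a)$.
\end{itemize}
In either case, $\Variance(\sigma,\ell,m,q)\to0$.
\end{theorem}

We shall see that $\psi(a)=0$ only when $\rho^*(a)=0$. In that case the two
conclusions coincide, and we prove them for every $\alpha$. So no convention
is needed for the product $+\infty\times0$.

Here is the scheme of the proof. Let $P,E$ refer to the chain started from
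$\mu$, and $P_x,E_x$ to the chain started from $x$. We define the set of
neutral populations and the flux into it by
\[
\cN=\{\,x:N(x)=0\,\},\qquad J=P(X_0\notin\cN,\ X_1\in\cN).
\]
Under $\mu$, the density $r$ is close either to $0$ or to $\rho^*(a)$. We
show that, on the exponential scale, $J$ lies between
$\mu(r\approx\rho^*(a))\,e^{-m\psi(a)}$ and $e^{-m\psi(a)}$, and also that
$J$ is of order $\mu(\cN)\,\kappa^{-\ell}$. These estimates decide which of
the two values carries the mass.

\runin{Notation.}
We write $\rho^*,\psi$ for $\rho^*(a),\psi(a)$. For a function $\Phi$ and a
set $B$ of populations, we put $Q\Phi(x)=E_x\Phi(X_1)$ and
$\mu(\Phi;B)=\sum_{x\in B}\Phi(x)\mu(x)$. The invariance of $\mu$ yields
\begin{equation}\label{inv}
\mu(\Phi-Q\Phi;\cN)=\mu(Q\Phi-\Phi;\cN^c).
\end{equation}

\runin{Asymptotic regime.}
We fix a sequence of parameters along which $\ell,m\to+\infty$ and
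$\ell q\to a$. ``Asymptotically'' means for all but finitely many terms of
this sequence. The error terms $o(\cdot)$ are uniform over the populations
under consideration. The hypothesis on $m/\ell$ is used only in
Section~\ref{synth}.

\section{One generation}\label{onegen}

\subsection{The number of master sequences}

In the population $x$, the chosen parent is a master sequence with
probability $f(r(x))$. Moreover $M(w^*,w^*)=(1-q)^\ell$, and
$M(u,w^*)\leq q$ for $u\neq w^*$. Thus, under $P_x$, the variable $N(X_1)$
is binomial with parameters $m$ and $p(x)$, where
\begin{equation}\label{px}
(1-q)^\ell f(r(x))\;\leq\;p(x)\;\leq\;(1-q)^\ell f(r(x))+q.
\end{equation}
In particular,
\[
p(x)=F(r(x))+o(1),\qquad\text{where}\quad F(t)=e^{-a}f(t).
\]
The map $F$ is increasing and its fixed points in $[0,1]$ are $0$ and
$\rho^*$. We have $F(t)>t$ on $]0,\rho^*[$ and $F(t)<t$ on $]\rho^*,1]$.

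\begin{lemma}\label{step}
Let $\delta\in\,]0,1[$. Uniformly over $k\in\{0,\dots,m\}$ and over $x$ such
that $r(x)\geq\delta$,
\[
P_x\big(N(X_1)=k\big)=\exp\Big(-m\,I\big(F(r(x)),k/m\big)+o(m)\Big).
\]
\end{lemma}

\begin{proof}
This probability is equal to
\[
e^{-mI(p(x),k/m)}\times\binom mk\Big(\frac km\Big)^k\Big(1-\frac km\Big)^{m-k}.
\]
The second factor is the largest of the $m+1$ weights of the binomial law
with parameters $m$ and $k/m$, so it lies in $[1/(m+1),1]$. We may replace
$p(x)$ by $F(r(x))$, because $F(r(x))\in[F(\delta),e^{-a}]$ and $I$ is
uniformly continuous on the compact subsets of $]0,1[\,\times[0,1]$.
\end{proof}

\begin{lemma}\label{two}
For every $\delta>0$, we have
$\mu\big(r>\delta,\ |r-\rho^*|>\delta\big)\to0$.
\end{lemma}

\begin{proof}
Since $F(t)$ lies between $t$ and $\rho^*$, we have
$|F(t)-t|=|t-\rho^*|-|F(t)-\rho^*|$. Under $P$, the variables $r_0=r(X_0)$
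and $r_1=r(X_1)$ have the same law, whence
\[
E|F(r_0)-r_0|=E|r_1-\rho^*|-E|F(r_0)-\rho^*|
\leq E|r_1-F(r_0)|\leq\frac1{\sqrt m}+o(1).
\]
The last inequality uses the variance of the binomial law. The function
$|F(t)-t|$ is continuous and vanishes only at $0$ and $\rho^*$, so Markov's
inequality gives the result.
\end{proof}

\subsection{The cost of extinction}

A path is a sequence $(\rho_0,\dots,\rho_l)$ in $[0,1]$ with $l\geq1$. Its
cost is $\sum_{k<l}I(F(\rho_k),\rho_{k+1})$. Let $V(s)$ be the infimum of
the costs of the paths from $s$ to $0$. We have $V(0)=0$ and, for
$s,t\in[0,1]$,
\begin{equation}\label{tri}
V(s)\leq I(F(s),t)+V(t),\qquad V(s)\leq I(F(s),0)=-\ln(1-F(s)).
\end{equation}

\begin{lemma}\label{cost}
We have $\psi=V(\rho^*)$. If $\rho^*>0$, then $\psi>0$ and, for every
$\rho\in\,]0,\rho^*[$,
\[
\forall s\in[\rho,1]\qquad V(s)\geq\psi-I(\rho^*,\rho).
\]
\end{lemma}

\begin{proof}
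Put $b=e^{-a}$. For $p\in[0,1]$ and $0\leq t\leq\gamma\leq1$, we have
\[
I(p,\gamma)+\gamma\,I\Big(b,\frac t\gamma\Big)
=I(pb,t)+(1-t)\,I\Big(\frac{p(1-b)}{1-pb},\frac{\gamma-t}{1-t}\Big),
\]
since both sides are the relative entropy of $(t,\gamma-t,1-\gamma)$ with
respect to $(pb,p(1-b),1-p)$. The last term is nonnegative and vanishes for
some $\gamma\in[t,1]$, while the left side is infinite for $\gamma<t$. So
the infimum of the left side over $\gamma$ is $I(pb,t)$. Taking
$p=f(\rho_k)$ and $t=\rho_{k+1}$, we obtain $\psi=V(\rho^*)$.

Suppose that $\rho^*>0$. In the region $t\leq p$, the function $I(p,t)$
increases with $p$ and decreases with $t$. A path from $\rho^*$ to $0$ has a
step with $\rho_k\geq\rho^*/2>\rho_{k+1}$, therefore
$\psi\geq I(F(\rho^*/2),\rho^*/2)>0$. For $s\in[\rho,\rho^*]$, inequality
\eqref{tri} and $F(\rho^*)=\rho^*$ give
$\psi\leq I(\rho^*,s)+V(s)\leq I(\rho^*,\rho)+V(s)$. Finally, a path from
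$s>\rho^*$ to $0$ has a step with $\rho_k\geq\rho^*>\rho_{k+1}$. It costs at
least as much as the path $(\rho^*,\rho_{k+1},\dots,\rho_l)$, so that
$V(s)\geq\psi$.
\end{proof}

\section{Persistence of the master sequence}\label{persist}

In this section, we suppose that $\rho^*>0$.

\subsection{A drift inequality}

We build a test function from two exponentials. The first one,
$e^{-\theta N}$, is contracted by $Q$ as soon as one master sequence is
present, provided that $r$ stays below $\rho^*$, but it does not see the
exponent $\psi$. The second one is essentially $e^{-mV(r)}$. It carries the
right exponent, but $Q$ may increase it slightly. A small power of the first
is enough to compensate for this increase.

\begin{lemma}\label{drift}
Let $\eps>0$. There exist a constant $c>0$ and, asymptotically, a function
$\Phi$ with values in $[0,1]$, equal to $1$ on $\cN$, such that
\[
\forall x\notin\cN\qquad Q\Phi(x)\leq e^{-c}\,\Phi(x)+e^{-m(\psi-\eps)}.
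\]
\end{lemma}

\begin{proof}
We choose $\eta\in\,]0,1[$ such that $(1-\eta)(\psi-2\eta)>\psi-\eps$, and
then $\rho\in\,]0,\rho^*[$ such that $I(\rho^*,\rho)\leq\eta$. By
Lemma~\ref{cost}, $V\geq\psi-\eta$ on $[\rho,1]$. Since $F(\rho)>\rho$,
there exist $\theta,\beta>0$ such that
$(1-e^{-\theta})F(\rho)/\rho>\theta+\beta$. We define
\[
\Phi_1=e^{-\theta N},\qquad
\Phi_2=\min\big(1,e^{-m(V(r)-\eta)}\big),\qquad
\Phi=\Phi_1^{\eta}\,\Phi_2^{1-\eta}.
\]
These functions take their values in $[0,1]$ and are equal to $1$ on $\cN$.

We start with $\Phi_1$. The ratio $f(t)/t$ is decreasing, so \eqref{px}
gives $mp(x)\geq N(x)(1-q)^\ell f(\rho)/\rho$ when $r(x)\leq\rho$. Also
$(1-q)^\ell f(\rho)\to F(\rho)$. Hence, asymptotically, for $r(x)\leq\rho$,
\begin{equation}\label{phi1}
Q\Phi_1(x)=\big(1-(1-e^{-\theta})p(x)\big)^m
\leq e^{-(1-e^{-\theta})mp(x)}\leq e^{-\beta N(x)}\,\Phi_1(x).
\end{equation}

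We turn to $\Phi_2$. By \eqref{tri}, there exists $\delta\in\,]0,1[$ such
that $V\leq\eta$ on $[0,\delta]$. If $r(x)<\delta$, then
$Q\Phi_2(x)\leq1=\Phi_2(x)$. If $r(x)\geq\delta$, then Lemma~\ref{step} and
\eqref{tri} yield
\[
Q\Phi_2(x)\leq\sum_{k=0}^m
e^{-m\left(I(F(r(x)),k/m)+V(k/m)-\eta\right)+o(m)}
\leq e^{-m(V(r(x))-\eta)+o(m)}.
\]
Since also $Q\Phi_2\leq1$, we get $Q\Phi_2(x)\leq e^{o(m)}\Phi_2(x)$, and in
this case $m\leq N(x)/\delta$. Thus there is a nonnegative quantity
$\omega\to0$, independent of $x$, such that
\begin{equation}\label{phi2}
\forall x\qquad Q\Phi_2(x)\leq e^{\omega N(x)}\,\Phi_2(x).
\end{equation}

By H\"older's inequality, $Q\Phi\leq(Q\Phi_1)^\eta(Q\Phi_2)^{1-\eta}$. If
$0<r(x)\leq\rho$, then $N(x)\geq1$, and \eqref{phi1}, \eqref{phi2} give,
asymptotically,
\[
Q\Phi(x)\leq e^{(\omega-\eta\beta)N(x)}\,\Phi(x)
\leq e^{-\eta\beta/2}\,\Phi(x).
\]
If $r(x)>\rho$, then $\Phi_2(x)\leq e^{-m(\psi-2\eta)}$. Using
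$Q\Phi_1\leq1$ and \eqref{phi2}, we obtain, asymptotically,
\[
Q\Phi(x)\leq e^{\omega m-m(1-\eta)(\psi-2\eta)}\leq e^{-m(\psi-\eps)}.
\]
The lemma holds with $c=\eta\beta/2$.
\end{proof}

\subsection{Extinction rate}

\begin{proposition}\label{loss}
Let $\eps>0$. There exists $\delta>0$ such that, asymptotically,
\[
\mu\big(|r-\rho^*|\leq\delta\big)\,e^{-m(\psi+\eps)}\;\leq\;J\;\leq\;
e^{-m(\psi-\eps)}.
\]
\end{proposition}

\begin{proof}
Let $\Phi$ and $c$ be given by Lemma~\ref{drift} applied with $\eps/2$, and
put $S=\mu(Q\Phi;\cN^c)$. On $\cN$ we have $Q\Phi\leq1=\Phi$, so \eqref{inv}
implies that $\mu(\Phi;\cN^c)\leq S$. Integrating the drift inequality over
$\cN^c$, we get
\[
S\leq e^{-c}S+e^{-m(\psi-\eps/2)}.
\]
Since $\Phi\geq1_\cN$, we have $J\leq S$, and the upper bound follows.

For the lower bound, we pick a path $(\rho_0,\dots,\rho_l)$ from $\rho^*$ to
$0$ whose cost is less than $\psi+\eps/2$. We stop it at its first zero, so
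that $\rho_k>0$ for $k<l$. The cost is a continuous function of
$(\rho_0,\dots,\rho_{l-1})\in\,]0,1]^l$. Hence there is a positive
$\delta<\frac12\min_{k<l}\rho_k$ such that the cost stays below
$\psi+\eps/2$ when each of these $l$ numbers is moved by at most $\delta$.
We apply the Markov property and Lemma~\ref{step} $l$ times. Asymptotically,
for every $x$ with $|r(x)-\rho^*|\leq\delta$,
\[
P_x\big(N(X_k)=\lfloor m\rho_k\rfloor\text{ for }1\leq k\leq l\big)
\geq e^{-m(\psi+\eps)}.
\]
On this event, $X_{l-1}\notin\cN$ and $X_l\in\cN$. By stationarity,
$P(X_{l-1}\notin\cN,\,X_l\in\cN)=J$. It remains to integrate over $x$ with
respect to $\mu$.
\end{proof}

\section{The neutral phase}\label{neutral}

\subsection{Mutation dynamics}

For a chromosome $u$, we define
\[
g(u)=\sum_{n\geq0}\big(M^n(w^*,w^*)-M^n(u,w^*)\big),
\]
so that $g(w^*)=0$. Let $g_-$ and $g_+$ be the minimum and the maximum of
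$g$ over $\cA^\ell\setminus\{w^*\}$. Although we do not need this fact,
$\kappa^\ell g(u)$ is the mean time that a single mutating chromosome takes
to go from $u$ to $w^*$; see \cite{BC}.

\begin{lemma}\label{green}
The series converges, $g_-\geq1$, and
\begin{equation}\label{poisson}
\forall u\neq w^*\qquad\sum_vM(u,v)g(v)=g(u)-\kappa^{-\ell}.
\end{equation}
Moreover, both $g_-$ and $g_+$ converge to $1/(1-e^{-a})$.
\end{lemma}

\begin{proof}
Let $\lambda=1-q\kappa/(\kappa-1)\in\,]0,1[$. At each copy, a letter is kept
with probability $\lambda$, and otherwise it is redrawn uniformly in $\cA$.
So, if $u$ differs from $w^*$ at $d$ loci,
\[
M^n(u,w^*)=y_n^{\ell-d}z_n^d,\qquad\text{where}\quad
z_n=\frac{1-\lambda^n}\kappa,\quad y_n=z_n+\lambda^n.
\]
For $d\geq1$, the $n$th term of the series satisfies
\begin{equation}\label{term}
\lambda^ny_n^{\ell-1}\;\leq\;y_n^{\ell-d}\big(y_n^d-z_n^d\big)\;\leq\;
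\min\big(y_n^\ell,\ \ell\lambda^ny_n^{\ell-1}\big).
\end{equation}
Thus the series converges, and the term $n=0$ shows that $g_-\geq1$. For
$u\neq w^*$, the difference $g(u)-\sum_vM(u,v)g(v)$ is the telescoping sum
\[
\sum_{n\geq0}\big(M^{n+1}(u,w^*)-M^n(u,w^*)\big)=\kappa^{-\ell}.
\]

For fixed $n$, we have $\lambda^n\to1$ and $y_n=1-nq+O(q^2)$, so both sides
of \eqref{term} converge to $e^{-an}$. By Fatou's lemma,
$\liminf g_-\geq\sum_ne^{-an}$. Next, since $\kappa\geq2$ and
$\lambda\leq e^{-q}$,
\[
y_n\leq1-\tfrac12(1-e^{-nq})\leq1-\tfrac14\min(nq,1).
\]
Asymptotically, we have therefore $y_n^\ell\leq e^{-an/5}$ for all
$n\leq1/q$, and \eqref{term} gives
\[
g_+\leq\sum_{n\leq1/q}y_n^\ell+\frac{\ell\,(3/4)^{\ell-1}}{1-\lambda}.
\]
The sum tends to $\sum_ne^{-an}$ by dominated convergence. The last term
tends to $0$, because $1-\lambda\geq q\sim a/\ell$.
\end{proof}

\subsection{Discovery rate}

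We now use the arithmetic mean and the product of the values of $g$ as test
functions. Each of them gives one side of the next estimate.

\begin{proposition}\label{disc}
We have
\[
\frac1{g_+}\,\kappa^{-\ell}\mu(\cN)\;\leq\;J\;\leq\;
m\Big(\frac{g_+}{g_-}\Big)^m\kappa^{-\ell}\mu(\cN).
\]
Consequently, $J=\mu(\cN)\,\kappa^{-\ell}e^{o(m)}$.
\end{proposition}

\begin{proof}
If $\Phi$ vanishes outside $\cN$, then the right side of \eqref{inv} is the
expectation of $\Phi(X_1)$ on the event $\{X_0\notin\cN,\,X_1\in\cN\}$.
Therefore
\begin{equation}\label{flux}
J\,\min_\cN\Phi\;\leq\;\mu(\Phi-Q\Phi;\cN)\;\leq\;J\,\max_\cN\Phi.
\end{equation}
Put $\bar g(x)=\frac1m\sum_ig(x(i))$. In a population $x\in\cN$, the parents
are chosen uniformly. So, under $P_x$, the variables $g(X_1(j))$,
$1\leq j\leq m$, are independent, and by \eqref{poisson} each of them has
mean $\bar g(x)-\kappa^{-\ell}$.

We first take $\Phi=\bar g\,1_\cN$. For $x\in\cN$, we have
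$Q\Phi(x)\leq E_x\bar g(X_1)=\Phi(x)-\kappa^{-\ell}$. Then \eqref{flux}
gives $\kappa^{-\ell}\mu(\cN)\leq Jg_+$.

We next take $\Phi(x)=\prod_ig(x(i))$, which vanishes outside $\cN$ because
$g(w^*)=0$. For $x\in\cN$, the inequality between the arithmetic and
geometric means and the bound $g_-\geq1$ yield
\[
Q\Phi(x)=\big(\bar g(x)-\kappa^{-\ell}\big)^m
\geq\prod_{i=1}^m\big(g(x(i))-\kappa^{-\ell}\big)
\geq(1-\kappa^{-\ell})^m\,\Phi(x)\geq(1-m\kappa^{-\ell})\,\Phi(x).
\]
Then \eqref{flux} gives $Jg_-^m\leq m\kappa^{-\ell}g_+^m\,\mu(\cN)$.

The last assertion follows from Lemma~\ref{green}, which shows that $g_+$ is
bounded and that $g_+/g_-\to1$.
\end{proof}

\section{Synthesis}\label{synth}

We suppose now that $m/\ell\to\alpha\in[0,+\infty]$, and we prove
Theorem~\ref{main}. Since $0\leq r\leq1$, it is enough to show that, under
$\mu$, the density $r$ converges in probability to the announced constant.
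The convergence of the mean and of the variance will follow.

If $\rho^*=0$, then Lemma~\ref{two} already states that $r\to0$ in
probability, whatever the value of $\alpha$. From now on $\rho^*>0$, so that
$0<\psi<+\infty$ by Lemma~\ref{cost} and \eqref{tri}.

\runin{The case $\alpha\psi<\ln\kappa$.}
Here $\alpha$ is finite. Let $\eps>0$ be such that
$\alpha(\psi+\eps)<\ln\kappa$, and let $\delta$ be given by
Proposition~\ref{loss}. Together with Proposition~\ref{disc}, it yields
\[
\mu\big(|r-\rho^*|\leq\delta\big)\leq e^{m(\psi+\eps)}J
\leq\exp\big(m(\psi+\eps)-\ell\ln\kappa+o(m)\big)\to0.
\]
By Lemma~\ref{two}, $r\to0$ in probability.

\runin{The case $\alpha\psi>\ln\kappa$.}
Here $\alpha\in\,]0,+\infty]$. Let $\eps\in\,]0,\psi[$ be such that
$\alpha(\psi-\eps)>\ln\kappa$. Propositions~\ref{disc} and~\ref{loss} yield
\[
\mu(r=0)\leq g_+\kappa^\ell J
\leq g_+\exp\big(\ell\ln\kappa-m(\psi-\eps)\big)\to0.
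\]
Let $\delta>0$ be such that $1-2\sigma\delta>e^{-(\psi-\eps)}$. By
\eqref{px}, asymptotically, $p(x)\leq\sigma\delta+q\leq2\sigma\delta$
whenever $r(x)\leq\delta$. From such a population, the chain jumps into
$\cN$ with probability at least $(1-2\sigma\delta)^m$. Therefore
\[
\mu(0<r\leq\delta)\leq\frac J{(1-2\sigma\delta)^m}
\leq\Big(\frac{e^{-(\psi-\eps)}}{1-2\sigma\delta}\Big)^m\to0.
\]
Thus $\mu(r\leq\delta)\to0$. By Lemma~\ref{two}, $r\to\rho^*$ in
probability. This completes the proof of Theorem~\ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{BC}
M.~Berger and R.~Cerf (2018). A basic model of mutations. arXiv:1806.01212.

\bibitem{CM}
R.~Cerf (2015). Critical population and error threshold on the sharp peak
landscape for a Moran model. \emph{Mem. Amer. Math. Soc.} \textbf{233}.
arXiv:1205.3435.

\bibitem{CW}
R.~Cerf (2015). Critical population and error threshold on the sharp peak
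landscape for the Wright--Fisher model. \emph{Ann. Appl. Probab.}
\textbf{25} 1936--1992. arXiv:1207.0673.

\bibitem{CD}
R.~Cerf and J.~Dalmau (2022). \emph{The Quasispecies Equation and Classical
Population Models}. Springer.

\bibitem{D1}
J.~Dalmau (2014). The distribution of the quasispecies for the
Wright--Fisher model on the sharp peak landscape. arXiv:1403.6951.

\bibitem{D2}
J.~Dalmau (2017). The Wright--Fisher model for class-dependent fitness
landscapes. arXiv:1712.00279.

\bibitem{DW}
P.~Dupuis and H.~Wang (2007). Subsolutions of an Isaacs equation and
efficient schemes for importance sampling. \emph{Math. Oper. Res.}
\textbf{32} 723--757.

\bibitem{Eigen}
M.~Eigen (1971). Self-organization of matter and the evolution of biological
macromolecules. \emph{Naturwissenschaften} \textbf{58} 465--523.

\bibitem{FS}
M.~Faure and S.~J. Schreiber (2014). Quasi-stationary distributions for
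randomly perturbed dynamical systems. \emph{Ann. Appl. Probab.} \textbf{24}
553--598. arXiv:1101.3420.

\bibitem{FW}
M.~I. Freidlin and A.~D. Wentzell (1998). \emph{Random Perturbations of
Dynamical Systems}, 2nd ed. Springer.

\bibitem{GZ}
P.~W. Glynn and A.~Zeevi (2008). Bounding stationary expectations of Markov
processes. In \emph{Markov Processes and Related Topics: A Festschrift for
Thomas G. Kurtz}, IMS Collections \textbf{4} 195--214.

\bibitem{KLZ}
F.~C. Klebaner, J.~Lazar and O.~Zeitouni (1998). On the quasi-stationary
distribution for some randomly perturbed transformations of an interval.
\emph{Ann. Appl. Probab.} \textbf{8} 300--315.

\bibitem{NS}
M.~A. Nowak and P.~Schuster (1989). Error thresholds of replication in
finite populations. Mutation frequencies and the onset of Muller's ratchet.
\emph{J. Theoret. Biol.} \textbf{137} 375--395.

\end{thebibliography}
\end{document}
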